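\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{url}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Eq}{\mathrm{Eq}}

\title{Univalent completion by attaching cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of van den Berg and Moerdijk that each Kan fibration is the restriction of a univalent one: attach to the base a path for every equivalence between fibres, and repeat.
\end{abstract}

\maketitle

\section{Introduction}

A Kan fibration $E \to U$ is called univalent when transport identifies the paths in $U$, up to weak equivalence, with the equivalences between fibres (Section 4 has the details). The notion is due to Voevodsky, who verified it for his universal fibration \cite{KLV}. Van den Berg and Moerdijk \cite{BM} proved that an arbitrary fibration embeds in a univalent one, with control over the size of the fibres. They pass to a minimal fibration and study the classifying space of a simplicial groupoid acting on it. Their theorem can also be deduced from Voevodsky's (cf.~\cite[Section 5.1]{Stenzel}), at the cost of constructing his universe and proving the equivalence extension property. More recently, Uemura \cite{Uemura} obtained univalent completions in any $\infty$-topos by iterating joins, following Rijke \cite{Rijke}. That argument takes descent and the theory of presentable $\infty$-categories as given, and determines the completion up to equivalence.

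The aim of this note is to prove the theorem without any of this machinery. We glue to $U$ a cylinder on the space $\Eq(E)$ of equivalences between fibres, extend $E$ over it by an explicit formula, and iterate. Two things keep the argument short. First, the formula can be seen to define a Kan fibration by making three lifts. Second, the map $U \to \Eq(E)$ that has to become a weak equivalence always has a retraction, so no relations need be imposed on the new paths. The resulting square is a strict pullback, and the size condition can be read off from the formula. Only the basic homotopy theory of simplicial sets is assumed.

The ingredients have precedents, and our contribution is to assemble them into an elementary proof. The closest earlier argument is Uemura's. Iterating coequalizers in place of joins is van Doorn's method for propositional truncation \cite{vanDoorn}, and universes with a freely added path for each equivalence were considered by Shulman \cite{Shulman}. The cylinder is a special case of the extension used in \cite{KLV}, known to type theorists as glueing \cite{CCHM} or as a V-type \cite{AFH}; compare also \cite[Lemma 43]{Stekelenburg}. The use of the retraction is a form of an observation of Escard\'o and Licata (see \cite[Section 5]{Kraus}).

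\section{Notation and background on fibrations}

\subsection{Fibrations}\label{fibrations}
We work in the usual model structure on simplicial sets \cite{GJ}. So fibrations are Kan fibrations, and a fibration which is a weak equivalence (a \emph{trivial fibration}) has the right lifting property for all monomorphisms. We put $I = \Delta[1]$. The pullback of $X \to B$ along $f\colon A \to B$ is written $f^*X$, or $X|_A$ if $f$ is an inclusion.

A map $X \to B$ is \emph{small} if its fibres are countable, that is, if only countably many $n$-simplices of $X$ lie over each $n$-simplex of $B$. Being a fibration and being small are \emph{local} properties: by their definitions, they can be tested after pulling back along each simplex $\Delta[n] \to B$.

\subsection{Equivalences}\label{equivalences}
Let $X \to B$ and $Y \to B$ be fibrations. By the long exact sequence, a map $X \to Y$ over $B$ is a weak equivalence if and only if it induces a weak equivalence on the fibres over every vertex of $B$. We then call it an \emph{equivalence over $B$}. This property too is local and stable under pullback.

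\section{Fibration properties of cylinders}

Let $X \to B$ and $Y \to B$ be fibrations, and let $w\colon X \to Y$ be an equivalence over $B$. The \emph{cylinder} of $w$ is the simplicial set $W$ whose $n$-simplices are the triples
\[
\tau\colon \Delta[n] \to I, \qquad y\colon \Delta[n] \to Y, \qquad x\colon \tau^{-1}(0) \to X
\]
such that $wx = y$ on $\tau^{-1}(0)$. Simplicial operators act by precomposition, and maps into $W$ from a subcomplex of $\Delta[n]$ are given by triples of the same kind. Forgetting $x$ defines a map $v\colon W \to Y \times I$, through which we regard $W$ as lying over $B \times I$.

\begin{proposition}\label{cylinder}
The cylinder has the following properties.
\begin{enumerate}
\item[(i)] Over $B \times \{0\}$ the map $v$ is $w\colon X \to Y$, and over $B \times \{1\}$ it is the identity of $Y$.
\item[(ii)] If $X \to B$ and $Y \to B$ are small, so is $W \to B \times I$.
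\item[(iii)] The map $W \to B \times I$ is a fibration, and $v$ is an equivalence over $B \times I$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (i) and (ii)]
If $\tau$ is constantly $0$ the triple amounts to $x$, and if $\tau$ is constantly $1$ it amounts to $y$. This gives (i). In general $\tau^{-1}(0)$ is empty or a face of $\Delta[n]$. Hence a simplex over $(b,\tau)$ is determined by a simplex of $Y$ over $b$ and at most one simplex of $X$ over a fixed face of $b$. This gives (ii).
\end{proof}

\begin{proof}[Proof of (iii)]
As in Brown's factorization lemma \cite{Brown}, factor $(1,w)$ as a weak equivalence followed by a fibration,
\[
X \xrightarrow{\ j\ } Z \xrightarrow{\ (q,r)\ } X \times_B Y .
\]
Both projections from $X \times_B Y$ are fibrations, so $q$ and $r$ are fibrations. Since $qj = 1$ and $rj = w$, they are trivial fibrations.

Take a simplex $(b,\tau)\colon \Delta[n] \to B \times I$ and a horn $\Lambda \subseteq \Delta[n]$, and put $F = \tau^{-1}(0)$. A lift of $(b,\tau)$ over $\Lambda$ consists of maps $y\colon \Lambda \to Y$ and $x\colon \Lambda \cap F \to X$ over $b$, with $wx = y$ on $\Lambda \cap F$. Choose diagonals in the following squares, from left to right:
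\[
\xymatrix{ \Lambda \cap F \ar[r]^-{jx} \ar[d] & Z \ar[d]^{r} \\
\Lambda \ar[r]_-{y} \ar@{.>}[ur]^{z} & Y }
\qquad
\xymatrix{ \Lambda \ar[r]^-{qz} \ar[d] & X \ar[d] \\
\Delta[n] \ar[r]_-{b} \ar@{.>}[ur]^{\bar x} & B }
\qquad
\xymatrix{ \Lambda \cup F \ar[r]^-{z \cup j\bar x} \ar[d] & Z \ar[d]^{q} \\
\Delta[n] \ar[r]_-{\bar x} \ar@{.>}[ur]^{\bar z} & X }
\]
The middle diagonal exists because $X \to B$ is a fibration, and the other two because $r$ and $q$ are trivial fibrations. The top map of the third square is well defined, since on $\Lambda \cap F$ we have $\bar x = qz = qjx = x$, and hence $j\bar x = z$. Now $r\bar z$ lies over $b$, equals $y$ on $\Lambda$, and equals $w\bar x$ on $F$. So $(\tau, r\bar z, \bar x|_F)$ fills the horn, and $W \to B \times I$ is a fibration.

Each vertex of $B \times I$ lies in one of the two ends. Therefore $v$ is an equivalence by (i) and Section \ref{equivalences}.
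\end{proof}

To attach a cylinder to a given fibration we use the following observation.

\begin{lemma}[``Gluing'']\label{gluing}
Let $E \to U$ and $W \to D$ be fibrations, let $A \subseteq D$, and suppose given a map $f\colon A \to U$ and an isomorphism $W|_A \cong f^*E$ over $A$. Then the induced map of pushouts
\[
E^+ = E \cup_{W|_A} W \longrightarrow U \cup_A D = U^+
\]
pulls back to $E$ along the inclusion $U \subseteq U^+$, and to $W$ along $D \to U^+$. It is a fibration, and it is small if the two given fibrations are.
\end{lemma}

\begin{proof}
In each degree, $U^+$ is the disjoint union of $U$ and $D \setminus A$, while $E^+$ is the disjoint union of $E$ and the part of $W$ over $D \setminus A$. Moreover, for a simplex $a$ of $A$, the simplices of $W$ over $a$ map bijectively to those of $E$ over $f(a)$. This proves both pullback statements. Every simplex of $U^+$ comes from $U$ or from $D$, so the rest follows by locality.
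\end{proof}

\section{Universal fibrations and univalence}

We recall the definitions of \cite{BM}.

\begin{definition}
A small fibration $E \to U$ is \emph{universal} if for each small fibration $Y \to B$ there are a map $f\colon B \to U$ and an equivalence $Y \to f^*E$ over $B$.
\end{definition}

For a fibration $E \to U$, let $\Eq(E)$ be the simplicial set whose $n$-simplices are the triples $(f,g,w)$, where $f,g\colon \Delta[n] \to U$ and $w\colon f^*E \to g^*E$ is an equivalence over $\Delta[n]$. By Section \ref{equivalences}, maps from any simplicial set $B$ to $\Eq(E)$ correspond to such triples with $B$ in place of $\Delta[n]$. There are maps
\[
s,t\colon \Eq(E) \to U, \qquad \delta\colon U \to \Eq(E),
\]
given by $s(f,g,w) = f$, $t(f,g,w) = g$ and $\delta(f) = (f,f,1)$. Note that $t\delta = 1$. If $A \subseteq U$, then $\Eq(E|_A)$ is the subcomplex of $\Eq(E)$ on which $s$ and $t$ take values in $A$.

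Path lifting provides a transport map $U^I \to \Eq(E)$ over $U \times U$ whose restriction to the constant paths is $\delta$. The fibration is \emph{univalent} if transport is a weak equivalence. The inclusion of constant paths $U \to U^I$ is a homotopy equivalence for every $U$, by the homotopy induced by $\min\colon I \times I \to I$. Hence \emph{$E \to U$ is univalent if and only if $\delta$ is a weak equivalence}, which is the definition used in \cite{KLV}.

\section{Univalent completion}

We can now prove the main theorem of \cite{BM}, with a square that is a strict pullback.

\begin{theorem}\label{main}
Every fibration $p\colon E \to U$ fits into a pullback square, which is also a homotopy pullback,
\[
\xymatrix{ E \ar[r] \ar[d]_{p} & E' \ar[d]^{p'} \\
U \ar[r]_{i} & U' }
\]
with $i$ a monomorphism and $p'$ a univalent fibration. The fibration $p'$ is small if $p$ is small, and universal if $p$ is universal.
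\end{theorem}

\begin{remark}
The proof works unchanged if ``countable'' is replaced by ``of cardinality less than $\kappa$'', for any infinite cardinal $\kappa$. The map $i$ will be bijective on vertices, so the theorem also holds if smallness is required only of the fibres over vertices.
\end{remark}

\begin{proof}[Proof of the Theorem]
Put $B = \Eq(E)$. The identity map of $B$ corresponds to a triple $(s,t,w)$, where $w\colon s^*E \to t^*E$ is an equivalence over $B$. Let $W$ be the cylinder of $w$, with its equivalence $v\colon W \to t^*E \times I$. By Proposition \ref{cylinder}, $W \to B \times I$ is a fibration with ends $s^*E$ and $t^*E$. So Lemma \ref{gluing} applies to the pushout
\[
\xymatrix{ B \times \{0,1\} \ar[r]^-{(s,t)} \ar[d] & U \ar[d] \\
B \times I \ar[r]_-{h} & U^+ }
\]
and yields a fibration $E^+ \to U^+$, small if $p$ is, with $E^+|_U = E$ and $h^*E^+ = W$. Writing $\pi\colon B \times I \to B$ for the projection, the triple $(h, t\pi, v)$ defines a map
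\[
\Eq(E) \times I \longrightarrow \Eq(E^+).
\]
By Proposition \ref{cylinder}(i), its two ends are $(s,t,w)$ and $(t,t,1)$. In other words,
\begin{equation}\label{homotopy}
\text{the inclusion } \Eq(E) \subseteq \Eq(E^+) \text{ is homotopic to } \delta t .
\end{equation}

Now iterate. Let $E_0 \to U_0$ be $p$, let $E_{k+1} \to U_{k+1}$ be $E_k^+ \to U_k^+$, and let $p'\colon E' \to U'$ be the union of this sequence. Then $E'|_{U_k} = E_k$ for all $k$, and every simplex of $U'$ lies in some $U_k$. By locality, $p'$ is a fibration, and it is small if $p$ is. The case $k = 0$ gives the pullback square, which is a homotopy pullback because $p'$ is a fibration. Every pullback of $p$ is then a pullback of $p'$, so $p'$ is universal if $p$ is.

It remains to see that $\delta\colon U' \to \Eq(E')$ is a weak equivalence. We pass to geometric realizations without changing the notation. Since $\Eq(E')$ is the increasing union of its subcomplexes $\Eq(E_k)$, any map $a$ from a compact space to $\Eq(E')$ lands in one of them. By \eqref{homotopy}, $a$ is therefore freely homotopic to $\delta t a$. Taking $a$ to be a point shows that $\delta$ is surjective on $\pi_0$, and it is injective because $t\delta = 1$. Taking $a$ to be a sphere shows that $a$ is null-homotopic whenever $ta$ is. So for every vertex $u$ of $U'$ and every $n \geq 1$, the homomorphism
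\[
t_*\colon \pi_n(\Eq(E'), \delta u) \longrightarrow \pi_n(U', u)
\]
is injective. As $t_*\delta_* = 1$, it is an isomorphism with inverse $\delta_*$. Thus $\delta$ is a weak equivalence, and $p'$ is univalent.
\end{proof}

\begin{remark}
Neither the theorem nor the definition of univalence asks for a Kan complex as base. If one is wanted, the construction can be adapted using one further result: a small fibration over a horn is the restriction of a small fibration over the simplex, for any regular size bound \cite[Section 2]{KLV}. By Lemma \ref{gluing} we may then also attach a filler for each horn of $U_k$ when forming $U_{k+1}$. The union $U'$ becomes a Kan complex, and the proof of univalence is unaffected.
\end{remark}

\end{document}
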